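# Deformations of the Lie algebras $L_k$ and algebraic curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper describes the formal deformations of an infinite series of Lie algebras of vector fields on the line. Every one of these deformations comes from an algebraic curve, and curves of every genus occur.

Put $e_i=z^{i+1}\,d/dz$, so that $[e_i,e_j]=(j-i)e_{i+j}$, and let $L_k$ be the complex span of $e_k,e_{k+1},\dots$. A formal one-parameter deformation of $L_k$ is a Lie bracket $[u,v]+\sum_{l\ge1}\alpha_l(u,v)t^l$ with arbitrary cochains $\alpha_l\in{\rm Hom}(\Lambda^2L_k,L_k)$. Two deformations are equivalent if they are conjugate by a linear transformation ${\rm id}+\sum_{l\ge1}\beta_lt^l$.

Fialowski [Fi] found three deformations of $L_1$. One consists of the fields vanishing at two points. The other two are obtained by replacing $e_1$ with $e_1+te_0$, or $e_2$ with $e_2+te_0$. Fialowski and Fuchs [FiFu1, Theorem 1.1] proved that up to equivalence and parameter changes there are no others, and that the miniversal base consists of three curves; see also [FiFu2]. The algebra $L_2$ was treated by Kochetkov and Post [KP] and by Fialowski and Post [FiP]. We know of no classification for any $k\ge3$.

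To state the answer for all $k\ge1$, let $K\supset\mathbb C$ be a field. Let $X$ be a smooth projective geometrically connected curve over $K$, let $p\in X(K)$, and let $\tau$ be a nonzero cotangent vector at $p$. Choose a formal local parameter $1/z$ at $p$ with differential $\tau$. A nonzero rational vector field expands as $\sum_{i\le d}c_ie_i$ with $c_d\ne0$. Its *degree* $d$ and its leading coefficient $c_d$ do not depend on this choice.

A *$k$-model* is a quadruple $(X,p,\tau,\mathfrak g)$, where $\mathfrak g\subset{\rm Vect}(X\setminus p)$ is a Lie subalgebra whose set of degrees is $\{k,k+1,\dots\}$. If $X$ has genus $\gamma$, then for large $d$ the fields on $X\setminus p$ of degree $\le d$ form a space of dimension $d+2-3\gamma$. So the condition on $\mathfrak g$ is equivalent to
$$ {\rm codim}\,\mathfrak g=k+1-3\gamma,\quad\text{and $\mathfrak g$ has no nonzero element of degree}<k. \tag{1}$$
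Call a basis of $\mathfrak g$ *monic* if it has the form $E_i=e_i+(\text{lower terms})$, $i\ge k$. In such a basis
$$[E_i,E_j]=(j-i)E_{i+j}+\sum_{k\le l<i+j}c_{ij}^lE_l. \tag{2}$$

**Theorem 1.1.** *Let $k\ge1$. Every formal one-parameter deformation of $L_k$ is equivalent to one given by (2), where $\{E_i\}$ is a monic basis of a $k$-model over $\mathbb C((t))$ and all $c_{ij}^l$ lie in $t\,\mathbb C[[t]]$.*

**Theorem 1.2.** *There is an affine scheme $B_k$ of finite type, with a $\mathbb C^*$-action contracting it to a point $0$, and a family of Lie algebras over $B_k$ with the following properties.*

*(a) The completion of the family at $0$ is a miniversal deformation of $L_k$.*

*(b) For every field $K\supset\mathbb C$, the $K$-points of $B_k$ correspond bijectively to the isomorphism classes of $k$-models over $K$. The fibre over $(X,p,\tau,\mathfrak g)$ is $\mathfrak g$, and $\mathbb C^*$ acts by rescaling $\tau$.*

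**Theorem 1.3.** *Complex $k$-models of genus $\gamma$ exist if and only if $3\gamma\le k+1$ and $(k,\gamma)\ne(2,1)$. For each such $\gamma$ they form a locally closed subset of $B_k$ of dimension*
$$k+\left\lfloor (k-3\gamma)^2/8\right\rfloor,$$
*and $B_k$ has an irreducible component of this dimension whose general point has genus $\gamma$. In particular, the miniversal base of $L_k$ has dimension*
$$k+\lfloor k^2/8\rfloor .$$
*A fibre of positive genus cannot be embedded in the Lie algebra of rational vector fields on the line.*

Thus $k=1,2$ are exactly the cases in which all fibres are algebras of vector fields on the line. Already $L_3$ deforms into the algebra of fields on a punctured elliptic curve that vanish at one point. For $k=1$ we recover the three known families at the end of Section 7. For general $k$ we do not list all components of $B_k$, nor do we decide when two arcs in $B_k$ give equivalent deformations.

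Several ideas below have earlier sources. Cocycles of $L_1$ are written as coboundaries of Laurent vector fields in [FiFu1, Section 5]. Degenerating elliptic curves were used to deform the Witt algebra in [FiS]. Theorem 1.2 is an analogue of Pinkham's description of pointed curves by deformations of monomial curves [Pi]. To recover a curve from a Lie algebra we use Razmyslov's Wronskian operators [R], the usual Burchnall–Chaundy–Krichever construction, and the field of ratios as in Buzaglo and Ingalls [BI]. In [BI] the algebra is given inside the vector fields on a curve, whereas here the existence of a curve has to be proved. The count in Section 6 is related to Pflueger's effective weight of a numerical semigroup of genus $g$, for which he conjectured the bound $\lfloor(g+1)^2/8\rfloor$ [Pf]. We neither use nor prove that conjecture.

Section 2 fixes notation and recalls Goncharova's theorem. Section 3 proves the vanishing theorem on which the rest depends. The scheme $B_k$ is constructed in Section 4, and Theorems 1.1 and 1.2 are proved in Section 5. Section 6 contains the estimate needed for the proof of Theorem 1.3 in Section 7.

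## 2. Cochains and deformations

Fix $k\ge1$ and write $L=L_k$. Let $P=L_{-1}$ be the algebra of all polynomial vector fields, and let $W$ be the span of all $e_i$, $i\in\mathbb Z$. We identify a field $u(z)\,d/dz$ with its coefficient $u(z)$.

We use the Chevalley–Eilenberg complex [Fu], with no continuity condition on cochains. A cochain of $L$ with values in $L$ or $W$ has *weight* $w$ if it takes each $(e_{i_1},\dots,e_{i_q})$ into $\mathbb Ce_{i_1+\dots+i_q-w}$. These cochains form a subcomplex, whose cohomology is denoted $H^q_{(w)}$. An arbitrary cochain is a pointwise finite sum of its weight components.

Let $A$ be a complete local Noetherian $\mathbb C$-algebra with maximal ideal $\mathfrak m$ and residue field $\mathbb C$. A deformation with base $A$ is a compatible system of Lie brackets on the modules $(A/\mathfrak m^n)\otimes L$ extending the bracket of $L$. A deformation is *miniversal* if every deformation is equivalent to one induced from it, and the inducing homomorphism is unique when $\mathfrak m^2=0$ [FiFu2].

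The only homology computation that we import is the following case of Goncharova's theorem ([G]; see also [W]).

**Theorem 2.1.** *For $k\ge1$, the homology with trivial coefficients satisfies $\dim H_1(L_k)=k+1$ and $\dim H_2(L_k)=k(k+3)/2$.*

## 3. Cohomology of $L_k$

Let $\mathfrak h=z^{k+1}(z-1)P$ be the subalgebra of fields in $L$ vanishing at $1$. Let $\mathbb C_\chi$ be the one-dimensional $\mathfrak h$-module with character $\chi(u)=-u'(1)$.

**Lemma 3.1.** *$H^q(\mathfrak h;\mathbb C_\chi)=0$ for $q\le2$.*

**Proof.** Put $f=z^{k+1}(z-1)^2$ and $I=fP=\ker\chi$. Choose $E\in\mathfrak h$ with $E'(1)=1$. By the Hochschild–Serre sequence, it suffices to show that $E-1$ is invertible on $H^q(I)=H^q(I;\mathbb C)$ for $q\le2$. We show that these spaces are finite-dimensional and that the eigenvalues of $E$ on them are $\le0$.

For any polynomial $g$ we have $[gu,gv]=g^2[u,v]$, and hence
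$$[gP,gP]=g^2P. \tag{3}$$
Call a cochain of $I$ *finite* if it factors through some $I/f^MP$. By the Chinese remainder theorem, this quotient is the direct sum of a truncation of $L_k$, at $z=0$, and a truncation of $L_1$, at $z=1$. So the finite cochains have cohomology
$$H^*_{\rm fin}=H^*(L_k)\otimes H^*(L_1)$$
in degrees $\le2$. The operator ${\rm ad}\,E$ is nilpotent on the first summand and has positive integer eigenvalues on the second. Its eigenvalues on $H^*_{\rm fin}$ are therefore $\le0$.

By (3), $H^1(I)=H^1_{\rm fin}$. Also by (3), a 1-cochain with finite coboundary is finite. Hence $H^2_{\rm fin}$ embeds in $H^2(I)$. Theorem 2.1 gives
$$\dim H^2_{\rm fin}=\frac{k(k+3)}2+2(k+1)+2=\dim H_2(L_{k+2})-1.$$
The filtration of $I$ by degree is exhaustive and bounded below, with associated graded algebra $L_{k+2}$. Thus $\dim H_2(I)\le\dim H_2(L_{k+2})$. It now suffices to find one $E$-invariant class outside $H^2_{\rm fin}$.

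Take the Gelfand–Fuchs expression
$$\omega(u,v)=\int_0^1(u'v''-u''v')\,dz .$$
The integrand of its coboundary is alternating in three fields and contains four derivatives in all. It is therefore a constant multiple of the derivative of their Wronskian. For fields in $\mathfrak h$ the Wronskian vanishes at $0$ and $1$. So $\omega$ is a cocycle on $\mathfrak h$, and its class in $H^2(I)$ is $E$-invariant.

If this class lay in $H^2_{\rm fin}$, then $\omega$ would vanish on all 2-cycles of $gP$ for some $g=f^M$. Represent $u\wedge v$ by $\Phi(x,y)=u(x)v(y)-v(x)u(y)$. The bracket and the integrand of $\omega$ are the restrictions to the diagonal of $\partial_y\Phi$ and $\partial_x\partial_y^2\Phi$. The polynomial $\Phi=g(x)g(y)(y-x)^3$ is thus a 2-cycle of $gP$, and $\omega(\Phi)=-6\int_0^1g^2dz\ne0$. ∎

For $k=1$, the next theorem belongs to the setting of the computations of Feigin and Fuchs [FeFu].

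**Theorem 3.2.** *$H^q_{(w)}(L;W)=0$ for $q\le2$ and all $w\in\mathbb Z$.*

**Proof.** Evaluation at $z=1$ identifies the cochains of weight $w$ with arbitrary scalar alternating forms on $L$. Put $\varepsilon(e_i)=1$ and $\varepsilon_1(e_i)=i$. Let $\mathcal N$ be the derivation that multiplies the value of a form on $(e_{i_1},\dots,e_{i_q})$ by $i_1+\dots+i_q$. If $d$ is the differential with trivial coefficients, then
$$\delta a=da-\varepsilon_1\wedge a+\varepsilon\wedge(\mathcal N-w)a.$$
We have $\ker\varepsilon=\mathfrak h$ and $\varepsilon_1|_{\mathfrak h}=-\chi$. So restriction to $\mathfrak h$ maps our complex onto $C^*(\mathfrak h;\mathbb C_\chi)$. Its kernel consists of the forms $\varepsilon\wedge a$, and such a form depends exactly on $a|_{\mathfrak h}$. From $d\varepsilon=-\varepsilon\wedge\varepsilon_1$ and $\mathcal N\varepsilon=\varepsilon_1$ we get
$$\delta(\varepsilon\wedge a)=-\varepsilon\wedge(da-\varepsilon_1\wedge a).$$
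The kernel is therefore $C^{*-1}(\mathfrak h;\mathbb C_\chi)$, up to sign. Apply Lemma 3.1 and the long exact sequence. ∎

**Corollary 3.3.** *(a) There is no nonzero 1-cocycle $L\to L$ of positive weight.*

*(b) The space $H^2(L;L)$ is finite-dimensional and equals $\bigoplus_{w\ge1}H^2_{(w)}(L;L)$. A 2-cocycle with no components of positive weight is a coboundary.*

**Proof.** By Theorem 3.2, a 1-cocycle of weight $w\ge1$ is $c\,{\rm ad}\,e_{-w}$. It sends $e_k$ to $c(k+w)e_{k-w}$, which lies in $L$ only if $c=0$. This proves (a).

Choose $n_0$ such that $H_2(L)$ vanishes in degrees $>n_0$. We claim that a 2-cocycle $\alpha$ vanishing on all $e_i\wedge e_j$ with $i+j\le n_0$ is a coboundary. Suppose that $\alpha$ vanishes in degrees $<n$, where $n>n_0$. The cocycle identity says that $\alpha$ kills the boundaries of degree $n$ in $\Lambda^2L$, and hence all cycles of that degree. So in degree $n$ we have $\alpha(u,v)=\varphi_n([u,v])$, where $\varphi_n\colon L\to L$ kills every $e_i$ with $i\ne n$. Then $\alpha+\delta\varphi_n$ vanishes in degrees $\le n$. Continuing, we obtain a well-defined map $\varphi=\sum\varphi_n$ with $\alpha+\delta\varphi=0$.

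The part of $\Lambda^2L$ of degree $\le n_0$ is finite-dimensional. By the claim, every cocycle is cohomologous to a finite sum of its weight components, each $H^2_{(w)}(L;L)$ is finite-dimensional, and this space is zero for $w>n_0$. For $w\le0$ and $q\ge1$, the $q$-cochains of weight $w$ with values in $L$ and in $W$ coincide. Hence $H^2_{(w)}(L;L)=0$ for $w\le0$ by Theorem 3.2. ∎

## 4. The scheme $B_k$

Let $A$ be any commutative $\mathbb C$-algebra. A *filtered bracket* over $A$ is an $A$-bilinear Lie bracket on $A\otimes L$ of the form $[\ ,\ ]+\sum_{w\ge1}\alpha_w$, where $\alpha_w$ has weight $w$. In other words, it has the form (2). Two filtered brackets are *isomorphic* if they are conjugate by a map ${\rm id}+\sum_{w\ge1}\varphi_w$, where $\varphi_w$ has weight $w$. All these sums are pointwise finite.

**Lemma 4.1.** *The functor of isomorphism classes of filtered brackets is represented by an affine scheme $B_k$ of finite type. Its coordinate ring is generated in positive weights, and its tangent space at the origin is $H^2(L;L)$.*

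**Proof.** Fix $w\ge1$, and let $V_q$ be the part of $\Lambda^qL$ of degree $\ge k+w$. The $q$-cochains of weight $w$ over $A$ form ${\rm Hom}_{\mathbb C}(V_q,A)$, and $\delta$ is the transpose of a differential $\partial\colon V_{q+1}\to V_q$. By Corollary 3.3(a), $\partial V_2=V_1$. Choose a decomposition
$$V_2=U_w\oplus H_w\oplus\partial V_3,\qquad \ker\partial=H_w\oplus\partial V_3 .$$
Then $\partial\colon U_w\to V_1$ is bijective, and $H_w$ is dual to $H^2_{(w)}(L;L)$. Call a bracket *normal* if $\alpha_w|_{U_w}=0$ for all $w$.

Conjugation by ${\rm id}+\varphi_w$ adds $\delta\varphi_w$ to $\alpha_w$ and does not affect lower weights. Applying this for $w=1,2,\dots$ makes any filtered bracket normal. The process stabilizes on each $e_i$. An isomorphism between normal brackets is the identity, since its first nonzero component $\varphi_w$ would satisfy $\delta\varphi_w|_{U_w}=0$. So each class contains exactly one normal bracket.

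The Jacobi identity in weight $w$ reads $\alpha_w\circ\partial=Q_w(\alpha_1,\dots,\alpha_{w-1})$, with $Q_w$ quadratic. Fix a linear section $\sigma$ of $V_3\to\partial V_3$. Give $H_w$ weight $w$ in the polynomial ring $R={\rm Sym}(\bigoplus_wH_w)$, which has finitely many variables by Corollary 3.3(b). Define $\alpha_w$ over $R$ recursively: it is zero on $U_w$, the inclusion into $R$ on $H_w$, and $Q_w\circ\sigma$ on $\partial V_3$.

Let $J\subset R$ be generated by the coefficients of the Jacobi identity for this bracket. The ideal $J$ is homogeneous, and its elements have no constant or linear terms. Normal brackets over $A$ correspond exactly to homomorphisms $R/J\to A$. Put $B_k={\rm Spec}\,R/J$. ∎

**Lemma 4.2.** *Every deformation of $L$ with base $(A,\mathfrak m)$ is equivalent to a filtered bracket whose coefficients $c_{ij}^l$ lie in $\mathfrak m$.*

**Proof.** Suppose the deformation is filtered modulo $\mathfrak m^n$, where $n\ge1$. Modulo $\mathfrak m^{n+1}$, write it as $[\ ,\ ]+\alpha+\beta$. Here $\alpha$ has positive weights and coefficients in $\mathfrak m$, while $\beta$ has weights $\le0$ and coefficients in $\mathfrak m^n$. The part of the Jacobi identity of weights $\le0$ is $\delta\beta=0$. By Corollary 3.3(b), $\beta$ is removed by a conjugation congruent to the identity modulo $\mathfrak m^n$. The product of these conjugations converges $\mathfrak m$-adically. ∎

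## 5. Proof of Theorems 1.1 and 1.2

Let $K\supset\mathbb C$ be a field, and put $\widehat W=K((1/z))\,d/dz$.

**Lemma 5.1.** *For any filtered bracket $[\ ,\ ]'$ over $K$ there is a Lie algebra embedding $\iota\colon K\otimes L\to\widehat W$ with $\iota(e_i)=e_i+(\text{lower terms})$. It is unique up to a substitution $z\mapsto z+c_0+c_1z^{-1}+\cdots$.*

**Proof.** Theorem 3.2 remains true over $K$, because its complex is the dual of a chain complex and exactness of the latter survives extension of scalars.

Start with the inclusion $\iota$, and put $\theta(u,v)=[\iota u,\iota v]-\iota[u,v]'$. The two Jacobi identities give
$$\sum_{\rm cyclic}\big([\iota u_1,\theta(u_2,u_3)]-\theta([u_1,u_2]',u_3)\big)=0.$$
So the component $\theta_w$ of least weight is a cocycle, and $w\ge1$. By Theorem 3.2 it can be removed by adding to $\iota$ a cochain of weight $w$. These corrections converge in $\widehat W$.

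The first nonzero component of the difference of two embeddings is a 1-cocycle of some weight $w\ge1$. It therefore equals $c\,{\rm ad}\,e_{-w}$. It can be removed by $\exp(\pm c\,{\rm ad}\,e_{-w})$, which is induced by a substitution $z\mapsto z\pm cz^{1-w}+\cdots$. The successive substitutions converge. ∎

Write ${\rm Wr}(u_1,u_2,u_3)=\det(u_i^{(j)})_{1\le i\le3,\,0\le j\le2}$. We need the identity (cf. [R])
$$\sum_{\pi\in S_3}{\rm sgn}(\pi)\,[u_{\pi1},[u_{\pi2},[u_{\pi3},v]]]=-2\,{\rm Wr}(u_1,u_2,u_3)\,v. \tag{4}$$
Indeed, the left side is multilinear, contains three derivatives in all, and is alternating in the $u_i$. So it is a constant multiple of ${\rm Wr}\cdot v$. The constant is found by taking $(u_1,u_2,u_3,v)=(1,z,z^2,1)$.

**Lemma 5.2.** *A subalgebra $\mathfrak g\subset\widehat W$ with set of degrees $\{k,k+1,\dots\}$ is the expansion at $p$ of a $k$-model $(X,p,\tau,\mathfrak g)$. Moreover, $\mathfrak g$ contains a nonzero $\mathcal O(X\setminus p)$-submodule of ${\rm Vect}(X\setminus p)$.*

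**Proof.** Let $O=\{f\in K((1/z)):f\mathfrak g\subset\mathfrak g\}$. The degree of a function is its highest power of $z$. The ring $O$ has no nonzero element of negative degree, since the degrees in $\mathfrak g$ are bounded below. Fields of distinct degrees $i,j,l$ have a Wronskian of degree $i+j+l$. So by (4), $O$ has elements of every degree $\ge3k+3$.

Take $f\in O$ of degree $a>0$. Then $O$ is a free $K[f]$-module of rank $a$: a basis is obtained by choosing an element of least degree in each residue class modulo $a$. Hence the fraction field of $O$ has degree $a$ over $K(f)$. It is the function field of a smooth projective curve $X$. The valuation $-\deg$ defines a $K$-point $p$ of $X$, at which the completed field is $K((1/z))$. In particular, $X$ is geometrically connected.

The pole of $f$ at $p$ has order $a=[K(X):K(f)]$, so $f$ has no other poles. Thus $\mathcal O(X\setminus p)$ is the integral closure of $O$. Comparing degrees shows that $O$ has finite codimension in it.

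For $u,v\in\mathfrak g$ and $g\in O$ we have $u(g)v=[u,gv]-g[u,v]\in\mathfrak g$. So each $u\in\mathfrak g$ is a derivation of $O$. By Seidenberg's theorem [S], a derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure. Hence $\mathfrak g\subset{\rm Vect}(X\setminus p)$. Take $\tau=d(1/z)$. The conductor $\mathfrak c$ of $O$ in $\mathcal O(X\setminus p)$ is nonzero, and $\mathfrak c\mathfrak g\subset\mathfrak g$ is the required submodule. ∎

**Proof of Theorem 1.1.** By Lemma 4.2, the deformation is equivalent to a filtered bracket with coefficients in $t\,\mathbb C[[t]]$. Apply Lemmas 5.1 and 5.2 over $\mathbb C((t))$, and put $E_i=\iota(e_i)$. ∎

**Proof of Theorem 1.2.** By Lemmas 4.1 and 4.2, every deformation is equivalent to one induced from the completion of $B_k$ at $0$. When $\mathfrak m^2=0$, deformations are classified by $H^2(L;L)\otimes\mathfrak m$, and the coordinates of a normal bracket are those of its cohomology class. This proves (a).

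A $k$-model determines, through (2), an isomorphism class of filtered brackets. Every class arises in this way, by Lemmas 5.1 and 5.2.

Suppose that two models give the same class. By Lemma 5.1, their expansions differ by a substitution $z\mapsto z+c_0+\cdots$. In any model, $K(X)$ is generated by the ratios of elements of $\mathfrak g$. Indeed, $\mathfrak g$ has finite codimension, so for each $f\in\mathcal O(X\setminus p)$ some nonzero $u\in\mathfrak g$ has $fu\in\mathfrak g$. The substitution therefore identifies the two function fields, and it preserves $p$, $\tau$ and $\mathfrak g$.

Finally, replacing $z$ by $cz$ multiplies $\alpha_w$ by $c^w$. This proves (b). ∎

## 6. Families of subalgebras of finite codimension

We first consider subalgebras $\mathfrak g\subset L_0$ that contain some $L_N$. Let $S$ be the set of *lowest* indices of the nonzero elements of $\mathfrak g$. It contains all large integers, and the sum of two distinct elements of $S$ lies in $S$. Put
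$$\mu=\min S,\qquad T=S\setminus\{\mu\},\qquad G=\{t>\mu:t\notin S\},\qquad b=|G|.$$
The elements of $G$ are called *gaps*. The codimension of $\mathfrak g$ in $P$ is $\mu+1+b$.

The algebra $\mathfrak g$ has a unique basis of the form $e_s+\sum_{t\in G,\,t>s}x_{s,t}e_t$, $s\in S$. So the subalgebras with a given $S$ form a closed subvariety $Y_S$ of a finite-dimensional affine space. Its equations are homogeneous when $x_{s,t}$ has weight $t-s>0$. Hence all its components pass through the origin, and $\dim Y_S\le d(S)$, where $d(S)$ is the dimension of the solution space of the linearized equations.

Fix a weight $w\ge1$. Write $\xi_s=x_{s,s+w}$ if $s+w\in G$, and $\xi_s=0$ otherwise. The linearized equations of weight $w$ are
$$(s'-s)\,\xi_{s+s'}=(s'-s-w)\,\xi_s+(s'-s+w)\,\xi_{s'}, \tag{5}$$
for distinct $s,s'\in S$ with $s+s'+w\in G$.

Suppose $\mu\ge1$ and $b\ge1$, and let $F=\max G$. All congruences in this section are modulo $\mu$. Define
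$$N_1=\#\{(s,t):s\in T,\ t\in G,\ 0<t-s<\mu\},$$
$$N_2=\#\{(s,t):s\in T,\ F-t\in T,\ 0<t-s<\mu,\ s+t\not\equiv F\}.$$
Put $\epsilon=1$ if $F/2\in T$ and $F>4\mu$, and $\epsilon=0$ otherwise.

**Lemma 6.1.** *$d(S)\le b+N_1$, and $d(S)\le b+N_1-N_2/2+\epsilon$.*

**Proof.** Call the least element of $T$ in a residue class its *leader*. Note that $T+\mu\subset T$. For $s\in T$, either $\xi_{s+\mu}=0$, or (5) expresses $\xi_{s+\mu}$ through $\xi_s$ and $\xi_\mu$. Hence every $\xi_s$ is a linear combination of $\xi_\mu$ and the variable of the leader of $s$.

Over all weights, there are $b$ variables $x_{\mu,t}$. There are $N_1$ variables $x_{s,t}$ with $s$ a leader, as one sees by replacing $s$ with the largest number below $t$ in its class. This gives the first inequality.

Consider triples $(\{s,s'\},l)$, where $s\ne s'$ are leaders, $l\ge0$, and
$$w=F-s-s'-l\mu\ge1.$$
There are $N_2/2$ of them. To see this, order the pair, put $t=F-s'-l\mu$, and replace $s$ by the largest number below $t$ in its class. The resulting difference cannot be $\mu$. Otherwise both $t$ and $F-t$ would lie in $T$, so they would be equal, contrary to $s\not\equiv s'$. This gives a bijection between ordered triples and the pairs counted by $N_2$.

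Suppose the pair in a triple can be ordered so that
$$s+w\ne F/2,\qquad s'\not\equiv0. \tag{6}$$
Then $s+w$ is a gap, because $F-s-w\in T$. In equation (5) for $s$ and $s'+l\mu$, the coefficient of $\xi_s$ is $F-2(s+w)\ne0$. So $\xi_s$ is determined by $\xi_\mu$, $\xi_{s'}$, and the variable of the leader of $F-w$.

For fixed $w$, the pairs $\{s,s'\}$ are disjoint, since $s+s'\equiv F-w$. None of the eliminated variables belongs to the class of $F-w$, since $s'\not\equiv0$. These eliminations can therefore be made simultaneously.

If neither ordering satisfies (6), then the pair contains the leader $s_0$ of the class $0$, and $w=F/2-s_0$. This determines the triple. It also forces $F/2=F-w-s_0\in T$ and $F/2>s_0\ge2\mu$. So at most $\epsilon$ triples are lost. ∎

**Lemma 6.2.** *For every $S$, $\ \dim Y_S\le b+\lfloor(\mu+b)^2/8\rfloor$.*

**Proof.** The case $b=0$ is trivial. If $\mu=0$, equation (5) with $s=0$ expresses every variable through $\xi_0$, so $d(S)\le b$. If $\mu=1$ or $2$, then $N_1\le(\mu-1)b\le(\mu+b)^2/8$. Assume now that $\mu\ge3$ and $b\ge1$.

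Let $y$ be the number of gaps in $(F-\mu,F]$, and put $h=b-y$. The classes of these $y$ gaps contain no element of $T$ below $F$. So these gaps contribute at most $y(\mu-y)$ to $N_1$. If $h=0$ we are done, since $y(\mu-y)\le(\mu+y)^2/8$. Assume $h\ge1$. Then $F>2\mu$, and $F-\mu$ is a gap.

Let $Z$ be the set of integers in $[\mu,F-\mu]$, with $F/2$ removed if it belongs to $T$. Colour $Z$ with three colours:
$$Z_2=T\cap Z,\qquad Z_0=F-Z_2,\qquad Z_1=Z\setminus(Z_0\cup Z_2).$$
The sets $Z_0$ and $Z_2$ are disjoint, and $\mu,F-\mu\in Z_1$. Write $|Z_2|=j$ and $|Z_1|=x+2$. The gaps not exceeding $F-\mu$ are the elements of $Z_0\cup Z_1$ other than $\mu$. Therefore
$$h=j+x+1,\qquad |Z|=2j+x+2\le2h.$$
Since $T+\mu\subset T$, adding $\mu$ never decreases the colour within $Z$.

An *inversion* is a pair $(s,t)$ in $Z$ with $0<t-s<\mu$ in which $s$ has the greater colour. Let $I$ be the number of inversions, and let $I_{20},I_{21},I_{10}$ count those with the indicated colours. Reflection about $F/2$ gives $I_{21}=I_{10}$.

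Cut $Z$ into blocks $Z\cap[i\mu,(i+1)\mu)$, $i\ge1$, and let $\nu\le\mu$ be the largest size of a block. Send an inversion $(s,t)$ to $\{s,t\}$ if $s$ and $t$ lie in one block, and to $\{s,t-\mu\}$ otherwise. In the second case $t-\mu$ is not the removed point, because $t\notin T$. We obtain two elements of one block, of which $s$ has the strictly greater colour. The two cases are distinguished by whether the other element is above or below $s$, so the map is injective. A block with $n$ elements has at most $n^2/3$ pairs of different colours. Hence
$$I\le\nu|Z|/3\le2\nu h/3. \tag{7}$$

Let $\Delta$ be the number of inversions of type $20$ with $s+t\equiv F$. Each $s\in Z_2$ occurs in at most one of them, so $\Delta\le j$. If $F/2\in T$, let $c_i$ be the number of elements of $Z_i$ in $(F/2,F/2+\mu)$. Otherwise put $c_i=0$. By the definitions,
$$N_1\le y(\mu-y)+I_{20}+I_{21}+c_0+c_1,\qquad N_2=I_{20}-\Delta+2c_0 .$$
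Here $2c_0$ counts the pairs with $s=F/2$ or $t=F/2$. Lemma 6.1 now gives
$$d(S)-b\le y(\mu-y)+\Theta,\qquad \Theta=\frac{I+\Delta}2+c_1+\epsilon .$$
We claim that
$$\Theta<\frac{\mu h}3+\frac{h^2}9+\frac12. \tag{8}$$

*Case 1: $F/2\notin T$.* By (7), $\Theta\le\mu h/3+(h-1)/2$. This implies (8), since $2h^2-9h+18>0$.

*Case 2: $F/2\in T$ and $F>4\mu$.* The element $F/2+\mu$ of $Z_2$ does not contribute to $\Delta$, since its partner would be congruent to it. So $\Delta\le j-1$. Of the $x/2+1$ elements of $Z_1$ above $F/2$, the element $F-\mu$ is not counted in $c_1$. So $c_1\le x/2$. Hence $\Theta\le\mu h/3+h/2$. Also $2h\ge|Z|=F-2\mu>6$, so $h\ge4$. Then $2h^2-9h+9>0$, which gives (8).

*Case 3: $F/2\in T$ and $F\le4\mu$.* Equality is impossible, since $2\mu\in T$ implies $4\mu\in T$. So the first block misses $F/2$, the second block is incomplete, and there are no others. Thus $\nu\le\mu-1$. Using $c_1\le x/2+1$ and $\epsilon=0$, we get
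$$\Theta\le\frac{(\mu-1)h}3+\frac{h+1}2=\frac{\mu h}3+\frac h6+\frac12 .$$
This gives (8) for $h\ge2$. If $h=1$, then $j=x=I=\Delta=0$ and $\Theta\le1\le\mu/3$.

So (8) holds. Since $b=y+h$, we have the identity
$$\frac{(\mu+b)^2}8-y(\mu-y)-\frac{\mu h}3-\frac{h^2}9=\frac{(3\mu-9y-h)^2}{72}.$$
It follows that $d(S)-b<(\mu+b)^2/8+1/2$. A square is congruent to $0$, $1$ or $4$ modulo $8$, so the integer $d(S)-b$ is at most $\lfloor(\mu+b)^2/8\rfloor$. ∎

For an effective divisor $D$ on a smooth affine complex curve, let ${\rm Vect}(-D)$ be the algebra of regular fields vanishing on $D$.

**Proposition 6.3.** *Let $\deg D=m\ge1$ and $N\ge1$. The variety of subalgebras $\mathfrak g$ of codimension $n$ in the algebra of all regular fields, such that ${\rm Vect}(-ND)\subset\mathfrak g\subset{\rm Vect}(-D)$, has dimension at most*
$$n-m+\lfloor(n-1)^2/8\rfloor .$$

**Proof.** The Lie algebra ${\rm Vect}(-D)/{\rm Vect}(-ND)$ depends only on the multiplicities of $D$. So we may replace it by $fP/f^NP$, where $f$ is a monic polynomial of degree $m$.

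As $f$ varies, our varieties are the fibres of a closed subvariety of a Grassmann bundle. Their dimension is therefore upper semicontinuous in $f$. Rescaling $z$ gives isomorphic fibres and moves $f$ towards $z^m$. So it suffices to treat $f=z^m$. That fibre is contained in a finite union of varieties $Y_S$ with $\mu+1\ge m$ and $\mu+1+b=n$. Apply Lemma 6.2. ∎

## 7. Proof of Theorem 1.3

In this section $K=\mathbb C$, and $B_k$ has its reduced structure. Let $B_k^\gamma$ be the set of models of genus $\gamma$. Put $n=k+1-3\gamma$ and
$$d_\gamma=3\gamma-1+n+\lfloor(n-1)^2/8\rfloor=k+\lfloor(k-3\gamma)^2/8\rfloor .$$
By (1), $B_k^\gamma$ is empty if $n<0$. It is also empty for $(k,\gamma)=(2,1)$. In that case $n=0$, so $\mathfrak g$ would contain the invariant field on the elliptic curve, which has degree $1$. We exclude these cases from now on.

**Lemma 7.1.** *The models of genus $\ge\gamma$ form an open subset of $B_k$. If $\mathfrak g$ embeds in $\mathbb C(z)\,d/dz$, then its genus is $0$.*

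**Proof.** Let $A$ be the coordinate ring of $B_k$. Form the operators on the left of (4), using the universal bracket on $A\otimes L$, for the triples $(e_k,e_{k+1},e_{k+2})$ and $(e_k,e_{k+1},e_{k+3})$. Call them $f_1$ and $f_2$. In each fibre they are multiplications by functions on $X\setminus p$ of degrees $a=3k+3$ and $a+1$, with fixed nonzero leading coefficients. In particular they commute. Their degrees are coprime, so they generate $\mathbb C(X)$.

The module $A\otimes L$ is free over $A[f_1]$, with basis $e_k,\dots,e_{k+a-1}$. The characteristic polynomial of $f_2$ thus defines a family of plane curves over $B_k$. Each fibre is a reduced irreducible curve of degree $a+1$, birational to the corresponding $X$. In such a family the geometric genus is lower semicontinuous [DH, Section 2]. This proves the first statement.

If $\mathfrak g$ embeds in $\mathbb C(z)\,d/dz$, then (4) embeds the operator ring $\mathbb C[f_1,f_2]$ in $\mathbb C(z)$. So $X$ is rational by Lüroth's theorem. ∎

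For the Witt algebra, the next lemma is due to Petukhov and Sierra [PS].

**Lemma 7.2.** *Let $D$ be the divisor of common zeros of $\mathfrak g$ on $X\setminus p$. Then ${\rm Vect}(-ND)\subset\mathfrak g\subset{\rm Vect}(-D)$ for some $N$.*

**Proof.** By Lemma 5.2, the largest $\mathcal O(X\setminus p)$-submodule $M$ contained in $\mathfrak g$ is nonzero. Write $M={\rm Vect}(-D')$. For $u\in\mathfrak g$, the space $M+[u,M]$ is again a submodule contained in $\mathfrak g$, so $[u,M]\subset M$. If $u$ did not vanish at some point of $D'$, then ${\rm ad}\,u$ would lower the order of vanishing there. Hence the support of $D'$ lies in that of $D$. ∎

For $\gamma\ge1$, choose an irreducible variety of dimension $3\gamma-1$ carrying a family of triples $(X,p,\tau)$ in which every isomorphism class occurs, and occurs finitely often. Curves with a level structure provide one. Adding an effective divisor of degree $m$ on $X\setminus p$ gives an irreducible variety $M_{\gamma,m}$ of dimension $3\gamma-1+m$.

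For $\gamma=0$ and $m\ge1$, take $(\mathbb P^1,\infty,d(1/z))$. Its automorphisms are the translations. Let $M_{0,m}$ consist of the divisors whose points sum to zero. Its dimension is again $3\gamma-1+m$.

Consider a reduced family of subalgebras of codimension $n$ lying between ${\rm Vect}(-ND)$ and ${\rm Vect}(-D)$. For large $i$, the fields of degree $\le i$ form a vector bundle over the parameter space. The conditions of belonging to $\mathfrak g$ and of having a smaller degree are given by maps of vector bundles. So (1) is an open condition. Where it holds, the subspaces of $\mathfrak g$ of bounded degree have constant dimension and form vector bundles. Monic bases therefore exist over affine open sets, and Lemma 4.1 gives a morphism from this locus to $B_k$.

**Lemma 7.3.** *$\dim B_k^\gamma\le d_\gamma$.*

**Proof.** Fix $m=\deg D$ and $N$ in Lemma 7.2. By Proposition 6.3, the corresponding models form the image of a variety of dimension at most
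$$(3\gamma-1+m)+\big(n-m+\lfloor(n-1)^2/8\rfloor\big)=d_\gamma .$$
If $m=0$, then $n=0$ and the same bound holds. By Lemma 7.1, $B_k^\gamma$ is locally closed. It is covered by countably many constructible sets of dimension $\le d_\gamma$. Since $\mathbb C$ is uncountable, the lemma follows. ∎

**Lemma 7.4.** *$B_k^\gamma$ is nonempty, and $\dim B_k^\gamma\ge d_\gamma$.*

**Proof.** Let $r$ be an integer nearest to $(n-1)/4$, and put $m=n-r$. Then
$$r(n-1-2r)=\lfloor(n-1)^2/8\rfloor,$$
and either $0\le r<m$ or $n=m=r=0$.

Let $D$ be a reduced divisor of degree $m$. The Lie algebra ${\rm Vect}(-D)/{\rm Vect}(-2D)\cong\mathbb C^m$ is abelian. So the preimage $\mathfrak g$ of any subspace $V$ of codimension $r$ is a subalgebra of codimension $n$ in ${\rm Vect}(X\setminus p)$. These data form a Grassmann bundle over an open subset of $M_{\gamma,m}$. It is irreducible, of dimension
$$3\gamma-1+m+r(m-r)=d_\gamma .$$
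A general $V$ lies in no coordinate hyperplane, and then $\mathfrak g$ determines $D$ and $V$. So the morphism to $B_k$ is generically finite, provided that the open condition (1) holds somewhere.

To check this, let $V$ be a coordinate subspace. Then $\mathfrak g={\rm Vect}(-D_1)$ with $\deg D_1=n$. For $\gamma=0$, condition (1) is clear. For $\gamma\ge1$, choose $X$ and $D_1$ before choosing $p$. The bundle $\Omega_X^{\otimes2}(D_1)$ has degree $>2\gamma-2$, so its space of sections has dimension $3\gamma-3+n=k-2$. At a general point $p$, no nonzero section vanishes to order $k-2$. By Serre duality, the bundle $T_X(-D_1+(k-2)p)$ then has no $H^1$. Its degree is $\gamma-1$, so it has no sections either. This is condition (1). ∎

Lemmas 7.3 and 7.4 give $\dim B_k^\gamma=d_\gamma$. The numbers $d_\gamma$ do not increase with $\gamma$. So the open set of models of genus $\ge\gamma$ also has dimension $d_\gamma$. The closure of a $d_\gamma$-dimensional component of $B_k^\gamma$ is therefore a component of $B_k$. Every component of $B_k$ contains $0$, because of the $\mathbb C^*$-action. Hence the miniversal base has dimension $d_0=k+\lfloor k^2/8\rfloor$. Together with Lemma 7.1, this proves Theorem 1.3. ∎

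**The case $k=1$.** Here $\gamma=0$, and $\mathfrak g$ has codimension $2$ in $P$. If $\deg D=2$, then $\mathfrak g=(z^2-c)P$ after a translation. If $\deg D=1$, move $D$ to the origin. Then $\mu=0$, and there is a single gap $F$. It equals $1$ or $2$, since otherwise $F=1+(F-1)$ would lie in $S$. By (1) and closure under the bracket, $\mathfrak g$ is
$$\langle e_1+te_0,e_2,e_3,\dots\rangle\quad\text{or}\quad\langle e_1,e_2+te_0,e_3,\dots\rangle,\qquad t\ne0.$$
So $B_1$ consists of the origin and three $\mathbb C^*$-orbits. These are the three families of [Fi] and [FiFu1].

## Bibliography

[BI] Buzaglo L., Ingalls C., Lie subalgebras of vector fields on curves, arXiv:2606.21748.

[DH] Diaz S., Harris J., Ideals associated to deformations of singular plane curves, Trans. Amer. Math. Soc. 309 (1988), 433–468.

[FeFu] Feigin B., Fuchs D., Homology of the Lie algebra of vector fields on the line, Funct. Anal. Appl. 14:3 (1980).

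[Fi] Fialowski A., Deformations of the Lie algebra of vector fields on the line, Russian Math. Surveys 38:1 (1983), 185–186.

[FiFu1] Fialowski A., Fuchs D., Singular deformations of Lie algebras. Example: deformations of the Lie algebra $L_1$, Amer. Math. Soc. Transl. (2) 180 (1997), 77–92; arXiv:q-alg/9706027.

[FiFu2] Fialowski A., Fuchs D., Construction of miniversal deformations of Lie algebras, J. Funct. Anal. 161 (1999), 76–110.

[FiP] Fialowski A., Post G., Versal deformation of the Lie algebra $L_2$, J. Algebra 236 (2001), 93–109.

[FiS] Fialowski A., Schlichenmaier M., Global deformations of the Witt algebra of Krichever–Novikov type, Commun. Contemp. Math. 5 (2003), 921–945.

[Fu] Fuchs D., Cohomology of infinite-dimensional Lie algebras, Consultants Bureau, New York, 1986.

[G] Goncharova L., The cohomologies of Lie algebras of formal vector fields on the line, Funct. Anal. Appl. 7 (1973), 91–97 and 194–203.

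[KP] Kochetkov Yu., Post G., Deformations of the infinite-dimensional nilpotent Lie algebra $L_2$, Funct. Anal. Appl. 26 (1992), 304–305.

[PS] Petukhov A., Sierra S., The Poisson spectrum of the symmetric algebra of the Virasoro algebra, Compositio Math. 159 (2023).

[Pf] Pflueger N., On non-primitive Weierstrass points, arXiv:1608.05666.

[Pi] Pinkham H., Deformations of algebraic varieties with $G_m$ action, Astérisque 20 (1974).

[R] Razmyslov Yu., Identities of algebras and their representations, Amer. Math. Soc., Providence, 1994.

[S] Seidenberg A., Derivations and integral closure, Pacific J. Math. 16 (1966), 167–173.

[W] Weinstein F., Filtering bases and cohomology of nilpotent subalgebras of Witt and $\widetilde{sl}_2$ Lie algebras, arXiv:math/0604631.
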